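\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\hV}{\widehat{\mathsf{V}}}
\newcommand{\hW}{\widehat{\mathsf{W}}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sv}{\mathsf{v}}
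\newcommand{\sy}{\mathsf{s}}
\newcommand{\ov}{\overline}
\newcommand{\lmn}{\lambda\mu\nu}
\newcommand{\eee}{\emptyset\emptyset\emptyset}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ob}{Ob}

\begin{document}

\title{The equivariant DT/PT vertex correspondence for toric 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the DT/PT vertex correspondence for $[\C^3/G]$ in fully equivariant $K$-theory, for every finite diagonal group $G\subset GL(3,\C)$, three arbitrary legs and arbitrary descendents. For $G\subset SL(3,\C)$ and no descendents, it becomes a closed formula in the vertex without legs. As applications, we obtain the equivariant DT/PT correspondence for toric 3-orbifolds and, in the Calabi-Yau limit, Lin's $\Z_n$-vertex correspondence with its multi-regularity hypothesis removed.
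\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Localization reduces curve counting on a toric 3-fold to a series attached to each fixed point. This series, the vertex, depends on three partitions $\lambda,\mu,\nu$ called its legs. The Donaldson-Thomas (DT) vertex is a sum over 3D partitions \cite{MNOP}, and the Pandharipande-Thomas (PT) vertex is an integral over spaces of labelled box configurations \cite{PT}. It was conjectured in \cite{PT} that their ratio is the DT vertex without legs. Jenne, Webb and Young \cite{JWY} proved this for the box counting series of the Calabi-Yau (CY) limit. Kuhn, Liu and Thimm \cite{KLT1} proved the $K$-theoretic form proposed in \cite{NO}, with three independent torus weights. In \cite{KLT2} they gave a wall-crossing formula for descendent vertices, which they made explicit in the CY limit.

For an orbifold $[\C^3/G]$ the boxes are colored by the characters of $G$. The colored DT series $V^G_{\lmn}$ was introduced in \cite{BCY}, and its PT analogue $W^G_{\lmn}$ is studied in \cite{Lin1}. The main theorem of Lin \cite[Theorem 1.2]{Lin1}, conjectured by Zhang, concerns $\Z_n$ acting with weights $(1,-1,0)$. It states that
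\begin{equation}\label{eq:Lin}
V^{\Z_n}_{\lmn}=V^{\Z_n}_{\eee}\,W^{\Z_n}_{\lmn}\qquad\text{if $\nu$ is multi-regular},
\end{equation}
that is, if $\nu$ has equally many boxes of each color. For $\Z_2\times\Z_2$, Lin \cite{Lin2} has proved some 1-leg cases and conjectured a 3-leg formula. The numerical correspondence for multi-regular classes on projective hard Lefschetz CY 3-orbifolds is due to Beentjes, Calabrese and Rennemo \cite{BCR}. In $K$-theory, Thimm \cite{Thi} computed the $\Z_n$-vertex without legs.

The identity \eqref{eq:Lin} restricts the group, the legs, the torus weights and the insertions. In this paper we remove all four restrictions. Let $G\subset(\C^*)^3$ be any finite subgroup, let $\Gamma$ be its character group, and let $q=(q_a)_{a\in\Gamma}$. We write $\D$ for the algebra of $K$-theoretic descendents, and $\sV^G_{\lmn}(f)$, $\sW^G_{\lmn}(f)$ for the equivariant DT and PT vertices with insertion $f\in\D$. They are power series in $q$ whose coefficients are rational functions of the torus weights $t_1,t_2,t_3$; see Section 3.1.

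\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:A}
There is an explicit invertible operator $\sS$ on $\D[[q]]$, depending only on $G$, such that
\[
\sV^G_{\lmn}(f)=\sW^G_{\lmn}(\sS f)
\]
for all partitions $\lambda,\mu,\nu$ and all descendents $f$. The value of $\sS f$ on a vector bundle is the DT vertex of that bundle without legs, with insertion $f$.
\end{theorem}

Thus the DT vertex is obtained by evaluating the theory without legs on the universal stable pair, as though it were a vector bundle, and then integrating. For $G\not\subset SL(3,\C)$ the series $\sS f$ contains descendents even when $f=1$; see Remark \ref{rem:nonCY}.

For $G\subset SL(3,\C)$ there is a closed formula for the symmetrized vertices $\hV^G_{\lmn}$ and $\hW^G_{\lmn}$ without insertions. Identify $\Z^\Gamma$ with the representation ring of $G$, with its standard basis $(\delta_a)$ and dot product. Put $\xi=-(t_1t_2t_3)^{1/2}$, and let $P=\prod_i(1-t_i)$ act on $\Z^\Gamma$ by restriction to $G$. Let $r\in\Z^\Gamma$ be the class at the origin of the ideal sheaf of the three legs. Let $Z_a$ be obtained from $\hV^G_{\eee}$ by the substitution $q_b\mapsto q_{a+b}$. A subscript $d\in\mathbb N^\Gamma$ on a series denotes its coefficient of $q^d$.

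\begin{theorem}[see Theorem \ref{thm:SL}]\label{thm:B}
Let $G\subset SL(3,\C)$. There are unique series $Z^{(m)}$, $m\in\Z^\Gamma$, with $Z^{(0)}=1$, $Z^{(\delta_a)}=Z_a$ and
\begin{equation}\label{eq:rule}
Z^{(m+m')}=\sum_{d,e}\xi^{\,m'\cdot d-m\cdot e+Pd\cdot e}\,Z^{(m)}_dZ^{(m')}_e\,q^{d+e}.
\end{equation}
For all $\lambda,\mu,\nu$ we have
\begin{equation}\label{eq:closed}
\hV^G_{\lmn}=\sum_d\big(\hW^G_{\lmn}\big)_d\;q^d\,Z^{(r-Pd)}.
\end{equation}
\end{theorem}

The operator $P$ vanishes exactly when every element of $G$ has an eigenvalue $1$. This is the hard Lefschetz case, which includes the groups $\Z_n$ and $\Z_2\times\Z_2$ above.

\begin{corollary}[see Corollary \ref{cor:HL}]
In the hard Lefschetz case $\hV^G_{\lmn}=Z^{(r)}\hW^G_{\lmn}$. The equality $\hV^G_{\lmn}=\hV^G_{\eee}\hW^G_{\lmn}$ holds if and only if all three legs are multi-regular.
\end{corollary}

By gluing we obtain the equivariant DT/PT correspondence for toric 3-orbifolds, which need not be CY or Gorenstein (Corollary \ref{cor:global}). Setting $\xi=1$ in \eqref{eq:closed} gives an identity of box counting series (Corollary \ref{cor:CY}). It contains \eqref{eq:Lin} and the conjectures of \cite{Lin2}.

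Our proof does not use dimer condensation. We realize both vertices on the McKay quiver, framed by the generators and syzygies of the ideal of the legs, and compute one Euler characteristic by two stratifications. Framed quivers of this kind appear in \cite{Nag,PaT}, and the view of the two vertices as two chambers of one contour integral appears in \cite{KN}. The stratification argument is a case of non-abelian localization \cite{TW,HL}, and the resulting identity parallels the Hall algebra identity of \cite{Bri,ST}. For $G\not\subset SL(3,\C)$ the obstruction theory is not symmetric, so the framework of \cite{KLT1,KLT2} does not apply. We use instead the exterior algebra of an obstruction bundle, deformed by a parameter $y$, and prove that the identity can be specialized to $y=1$.

The plan of the paper is the following. Section 2 fixes notation and describes the fixed loci. Section 3 defines the vertices and gives their quiver description. Section 4 proves the wall-crossing identity, from which Section 5 derives the main results. Section 6 treats the CY limit.

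\section{Preliminaries}

We first set up notation for colored $K$-classes. We then describe the torus fixed ideals and stable pairs in terms of a single free resolution.

\subsection{Colored classes}
Let $T=(\C^*)^3$ act on $R=\C[x_1,x_2,x_3]$ so that $x^w$ has weight $t^w$. A bar denotes the dual. Put
\[
\kappa=t_1t_2t_3,\qquad \tau=t_1+t_2+t_3,\qquad P=1-\tau+\kappa\ov\tau-\kappa,
\]
so that $\ov P=-\kappa^{-1}P$. Fix a finite subgroup $G\subset T$, and write its character group $\Gamma$ additively. The \emph{color} of $t^w$ is its restriction to $G$. Let $\sigma$ be the color of $\kappa$. Then $G\subset SL(3,\C)$ if and only if $\sigma=0$.

A \emph{colored} vector space, bundle or $K$-class is a $\Gamma$-graded one, $E=\sum_aE_a$. Colors add under tensor products and change sign under duality. We write $[E]_0$ for the part of color $0$, and $\dim E=(\rk E_a)_a\in\Z^\Gamma$. Unless stated otherwise, a $T$-module is colored by restriction to $G$. All $K$-groups have rational coefficients.

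For a $K$-class $E$, the expression $\Lambda_{-x}E$ has the two expansions
\[
\sum_{k\ge0}(-x)^k\Lambda^kE\quad\text{at }x=0,\qquad
(-x)^{\rk E}\det E\sum_{k\geq0}(-x)^{-k}\Lambda^k\ov E\quad\text{at }x=\infty .
\]
Both are multiplicative in $E$, and they agree if $E$ is a vector bundle. We put $\sy(E)=1/\Lambda_{-1}\ov E$.

Let $\F=\mathbb Q(t_1,t_2,t_3)$. For $d\in\mathbb N^\Gamma$ put $|d|=\sum_a d_a$ and $GL_d=\prod_aGL(d_a)$, and let $\cR_d$ be the representation ring of $GL_d$ tensored with $\F$. Its elements are the Laurent polynomials in variables $z_{a,i}$, $1\le i\le d_a$, which are symmetric in the variables of each color. An element $h\in\cR_d$ has a value $h(Q)$ on any colored bundle $Q$ with $\dim Q=d$.

\subsection{Torus fixed ideals and stable pairs}
Let $I\subset R$ be the monomial ideal of the union of the three cylinders with cross-sections $\lambda,\mu,\nu$. It defines a Cohen-Macaulay curve or the empty scheme. Its minimal graded resolution therefore has the form
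\[
0\to F_1\otimes R\xrightarrow{\ \phi\ }F_0\otimes R\to I\to0 .
\]
In homogeneous bases, each entry $\phi_{ij}$ is a multiple of a monomial. The class of $I$ at the origin is $N_I=F_0-F_1=P\cdot\mathrm{ch}(I)$. We put $r=\dim N_I$ and
\[
\bH=\Big(\bigoplus_{k=1}^3(R/I)[x_k^{-1}]\Big)\Big/R\cdot(1,1,1).
\]

Let $\cQ^+_d$ be the scheme of $\Z^3$-graded quotient modules $Q$ of $I$ with $\dim Q=d$. It is finite and reduced, because the weight spaces of $I$ have dimension at most one. Let $\cQ^-_d$ be the scheme of $\Z^3$-graded submodules $Q\subset\bH$ with $\dim Q=d$. It is smooth and its components are products of projective lines \cite[Theorem 1 and Section 3.1]{PT}. The points of $\cQ^+_d$ are 3D partitions and those of $\cQ_d^-$ are labelled box configurations. These are the local DT and PT fixed loci of $[\C^3/G]$; see \cite[Section 2.2]{Lin1}.

\begin{lemma}\label{lem:res}
$(i)$ If $t^w$ is a weight of $\kappa^{-1}F_1$, then $x^w\notin I$.

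$(ii)$ Let $Q$ be a finite-dimensional $R$-module on which $x_1,x_2,x_3$ act by nilpotent operators $B_1,B_2,B_3$. Homomorphisms $Q\to\bH$ correspond to linear maps $\beta=(\beta_j):Q\to\kappa^{-1}F_1$ with $\sum_j\beta_j\phi_{ij}(B)=0$ for all $i$. The kernel of the homomorphism is the largest submodule contained in $\ker\beta$. The correspondence also holds in families.
\end{lemma}

\begin{proof}
$(i)$ The Koszul complex of $I$ computes $F_1=\mathrm{Tor}_1(I,\C)$. If $x^w\in I$, its part of weight $\kappa t^w$ equals that of the Koszul complex of $R$, and so is exact.

$(ii)$ Let $\mathfrak m=(x_1,x_2,x_3)$ and $\mathbf E=H^3_{\mathfrak m}(R)=(x_1x_2x_3)^{-1}\C[x_1^{-1},x_2^{-1},x_3^{-1}]$. The \v Cech complex and the resolution give
\begin{equation}\label{eq:H}
\bH=H^1_{\mathfrak m}(R/I)=H^2_{\mathfrak m}(I)=\ker(\phi:F_1\otimes\mathbf E\to F_0\otimes\mathbf E).
\end{equation}
Taking the coefficient of $(x_1x_2x_3)^{-1}$ identifies $\Hom_R(Q,\mathbf E)$ with $\Hom_\C(Q,\kappa^{-1})$, over any base ring. The assertions follow.
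\end{proof}

\section{The equivariant orbifold vertices}

In this section we define the two vertices and express them as Euler characteristics on smooth quiver varieties.

\subsection{Descendents and vertices}
At a point $Q\in\cQ^\pm_d$, the ideal sheaf or stable pair complex $\mathbb I$ has class $[I]-[Q]$. Its class at the origin is thus $N_I-PQ$. By the Koszul resolution, $\chi(I,I)-\chi(\mathbb I,\mathbb I)$ computed on $[\C^3/G]$ equals $\sv(N_I,Q)$, where
\[
\sv(N,Q)=\big[\ov NQ-\kappa^{-1}N\ov Q-\ov PQ\ov Q\big]_0 .
\]
This is the virtual tangent class of \cite{MNOP,PT} minus its value at $Q=0$, which is common to the two theories. For $h\in\cR_d$, the contribution of $\cQ^\pm_d$ to the virtual localization formula is
\[
J_d^\pm(h)=\chi\Big(\cQ^\pm_d,\ \sy\big(\sv(N_I,Q)-T_{\cQ^\pm_d}\big)\,h(Q)\Big)\in\F .
\]
It is well defined because the $T$-fixed part of $T_{\cQ_d^\pm}-\sv$ is the class of a vector bundle, the obstruction bundle. This is also shown in the proof of Proposition \ref{prop:model}.

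Let $\D$ be the algebra of all maps
\[
f:\Z^\Gamma\to\F\big[p_{a,k},\,D_a^{\pm1},\,L_a^{\pm1}\ :\ a\in\Gamma,\ k\in\Z\setminus\{0\}\big].
\]
For colored classes $N$ and $Q$, we define $f(N,Q)$ by substituting in $f(\dim N)$ the $k$-th Adams operation of $N_a$ for $p_{a,k}$, $\det N_a$ for $D_a$, and $\det Q_a$ for $L_a$.

\begin{definition}
For $f\in\D$, the DT and PT vertices are
\[
\sV^G_{\lmn}(f)=\sum_dq^dJ_d^+\big(f(N_I-PQ,Q)\big),\qquad
\sW^G_{\lmn}(f)=\sum_dq^dJ_d^-\big(f(N_I-PQ,Q)\big).
\]
We extend them to $\D[[q]]$ by linearity and continuity in $q$.
\end{definition}

We also need the vertex without legs in higher rank. Let $F=u_1+\dots+u_m$, where the $u_j$ are new torus weights with arbitrarily assigned colors. Put
\[
\sV^G_F(f)=\sum_{\pi_1,\dots,\pi_m}q^{\dim Q}\,\sy\big(\sv(F,Q)\big)f(F-PQ,Q),\qquad Q=\sum_ju_j\sum_{w\in\pi_j}t^w,
\]
where the $\pi_j$ run over finite 3D partitions. This is the generating series of the Quot schemes of points of the bundle $F\otimes\cO$ on $[\C^3/G]$.

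\subsection{A quiver description}
For the moment let $F_0,F_1$ be any colored representations of a torus $\widetilde T=T\times T'$. For a colored vector space $Q$ with $\dim Q=d$, put
\[
X(Q)=\ov\tau Q\ov Q+\ov{F_0}Q+\kappa^{-1}F_1\ov Q,\qquad \sT(Q)=X(Q)-Q\ov Q,\qquad X_d=[X(Q)]_0 .
\]
A point of $X(Q)$ consists of $B_1,B_2,B_3\in\End Q$ and maps $\alpha:F_0\to Q$ and $\beta:Q\to\kappa^{-1}F_1$. The invariant ring $\C[X_d]^{GL_d}$ is generated by the traces of words in the $B_k$ and the entries of $\beta\,(\text{word})\,\alpha$ \cite{LP}.

We call the framing \emph{positive} if the characters of $\widetilde T$ admit a degree homomorphism with $\deg t_i=1$ for which all weights of $F_0\ov{F_1}$ have nonnegative degree. In that case the nonconstant generators above have positive degree. Finitely generated equivariant modules over the invariant ring then have characters, and these are rational functions on $\widetilde T$.

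Let $X_d^+\subset X_d$ be the open set where no proper $B$-invariant subspace contains the image of $\alpha$. Let $X_d^-$ be the open set where $\ker\beta$ contains no nonzero $B$-invariant subspace. The free quotients $M^\pm_d=X^\pm_d/GL_d$ are smooth, and projective over $\operatorname{Spec}\C[X_d]^{GL_d}$ \cite{King}. Their tangent bundle is $[\sT(Q)]_0$.

At a point of $X_d^\pm$ the infinitesimal action $\End Q\to X(Q)$ is injective and preserves colors. Hence $\sT(Q)$ is a colored vector bundle on $M_d^\pm$, and we may define the bundle
\[
\Ob=\big[\kappa^{-1}\ov{\sT(Q)}\big]_0 .
\]
Expanding gives $T_{M_d^\pm}-\Ob=\sv(F_0-F_1,Q)$.

\begin{proposition}\label{prop:model}
Take $F_0,F_1$ from the resolution of $I$, and use the positive framing $(uF_0,F_1)$, where $u$ is a new weight of large degree. For $h\in\cR_d$, the function $\chi\big(M_d^\pm,\Lambda_{-1}(\ov{\Ob})\,h(Q)\big)$ is regular at $u=1$, and its value there is $J^\pm_d(h)$.
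\end{proposition}

\begin{proof}
Write $M=M_d^\pm$. On the fixed scheme $M^T$, the bundle $Q$ is $\Z^3$-graded and $B,\alpha,\beta$ are homogeneous. By stability the grading determines the colors.

For $M^+_d$, the bundle $Q$ is generated by $\alpha$, so its weights are weights of $I$. Lemma \ref{lem:res}$(i)$ then gives $\beta=0$ on $M^T$. For $M^-_d$, every weight of $Q$ is coordinatewise at most a weight of $\kappa^{-1}F_1$. By the same lemma it is not a weight of $I$, so $\alpha=0$ on $M^T$.

In both cases the new torus acts trivially on $M^T$. Also the invariants of positive degree vanish on $M^T$, so $M^T$ is projective. The localization formula \cite{Tho} expresses our function as
\[
\chi\big(M^T,\ \Lambda_{-1}(\ov{\Ob})\,h(Q)\,\sy(T_M-T_{M^T})\big).
\]
The normal weights are nontrivial on $T$, so we may set $u=1$.

Consider on $X(Q)$ the $GL(Q)$-invariant potential
\[
\Phi=\operatorname{tr}\big(B_1[B_2,B_3]\big)+\sum_{i,j}\beta_j\phi_{ij}(B)\alpha_i ,
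\]
where monomials are ordered as $B_1^{w_1}B_2^{w_2}B_3^{w_3}$. It is an equivariant map to $\kappa^{-1}$ and respects colors. Hence $d\Phi$, taken in all directions of $X(Q)$ at the points of $X_d^\pm$, is a $T$-invariant section of $\Ob$. Where $\alpha=0$ or $\beta=0$, the equations $d\Phi=0$ read
\[
[B_k,B_l]=0,\qquad \sum_i\phi_{ij}(B)\alpha_i=0,\qquad\sum_j\beta_j\phi_{ij}(B)=0 .
\]
By the presentation of $I$ in the first case, and by Lemma \ref{lem:res}$(ii)$ in the second, the zero scheme of $d\Phi$ in $M^T$ is $\iota:\cQ_d^\pm\hookrightarrow M^T$.

On $M^T$ the section lies in the fixed part $\Ob^T$. Its zero scheme is smooth, so the Koszul complex gives $\Lambda_{-1}(\ov{\Ob^T})=\iota_*\Lambda_{-1}(\ov{\mathcal E})$, where $\mathcal E$ is the quotient of $\iota^*\Ob^T$ by the normal bundle of $\iota$. The class of $\mathcal E$ is the fixed part of $T_{\cQ_d^\pm}-\sv$. The projection formula finishes the proof.
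\end{proof}

\begin{remark}\label{rem:F}
The same proof applies to the framing $(F,0)$ with $F=u_1+\dots+u_m$, using the fixed locus of $\widetilde T=T\times(\C^*)^m$. The varieties $M_d^+$ then compute $\sV^G_F$, and $M_d^-$ is empty for $d\neq0$.
\end{remark}

\section{Wall-crossing for framed McKay quivers}

We compare $M_d^+$ with $M_d^-$ for an arbitrary positive framing. Section 4.1 proves the comparison with an auxiliary parameter $y$, and Section 4.2 specializes it to $y=1$.

\subsection{The identity with a parameter}
Put $\theta(Q)=\Lambda_{-y}[\kappa\sT(Q)]_0$, always expanded at $y=\infty$. On $M_d^\pm$ it equals the polynomial $\Lambda_{-y}(\ov\Ob)$. A superscript $\circ$ refers to the framing $F_0=F_1=0$.

Let $U=\sum_{a,i}z_{a,i}$ be the standard colored representation of $GL_e$. For $h\in\cR_e$, define $\langle h\rangle_e^y\in\F((y^{-1}))$ as the character of $\big(h\,\theta^\circ(U)\otimes\C[X^\circ_e]\big)^{GL_e}$. By the Weyl integration formula,
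\begin{equation}\label{eq:integral}
\langle h\rangle^y_e=\frac1{\prod_ae_a!}\oint_{|z_{a,i}|=1}h(z)\,
\frac{\Lambda_{-1}\big([U\ov U]_0-|e|\big)\ \Lambda_{-y}[\kappa\ov\tau U\ov U]_0}
{\Lambda_{-1}[\tau U\ov U]_0\ \Lambda_{-y}[\kappa U\ov U]_0}\,
\prod_{a,i}\frac{dz_{a,i}}{2\pi\sqrt{-1}\,z_{a,i}}
\end{equation}
for $|t_i|<1<|y\kappa|$. Only the part of $h$ of total degree zero in $z$ contributes. So $\langle\,\cdot\,\rangle^y_e$ extends to symmetric series whose exponents are all bounded below, or all bounded above.

We have
\begin{equation}\label{eq:cross}
\sT(Q+U)=\sT(Q)+\sT^\circ(U)+K_+U+K_-\ov U,
\end{equation}
where $K_+=\ov{F_0}+(\ov\tau-1)\ov Q$ and $K_-=\kappa^{-1}F_1+(\ov\tau-1)Q$. On $M^+_c$ the class $K_+$ is a colored vector bundle, namely the dual of the kernel of the surjection $(\alpha,B):F_0\oplus\tau Q\to Q$. On $M^-_c$ the class $K_-$ is a colored vector bundle, namely the cokernel of the injection $(\beta,B):Q\to\kappa^{-1}F_1\oplus\ov\tau Q$. Put
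\[
\Psi_y=\sy\big([K_+U+K_-\ov U]_0\big)\cdot\Lambda_{-y}[\kappa K_+U]_0\cdot\Lambda_{-y}[\kappa K_-\ov U]_0 .
\]
It is a product of one factor for each $z_{a,i}$. Let $\Psi_y^0$ and $\Psi_y^\infty$ be its expansions at $0$ and at $\infty$ in all the $z_{a,i}$. Their coefficients are Laurent polynomials in $y$.

\begin{proposition}\label{prop:wall}
For every positive framing and every $h\in\cR_d$,
\[
\sum_{c+e=d}\chi\Big(M^+_c,\ \theta(Q)\big\langle h(Q+U)\Psi^0_y\big\rangle^y_e\Big)
=\sum_{c+e=d}\chi\Big(M^-_c,\ \theta(Q)\big\langle h(Q+U)\Psi^\infty_y\big\rangle^y_e\Big).
\]
\end{proposition}

\begin{proof}
For a virtual representation $g$ of $GL_d\times\widetilde T$, let $\mathcal I(g)$ be the character of $(g\otimes\C[X_d])^{GL_d}$. We show that both sides equal $\mathcal I(h\theta)$.

\emph{Step 1: the strata.} Let $\Sigma_c\subset X_d$ be the locus where the $B$-invariant subspace generated by the image of $\alpha$ has dimension vector $c$. Write the underlying space as $Q\oplus U$, with $\dim Q=c$ and $\dim U=e$. Let $\mathcal P\subset GL_d$ be the stabilizer of $Q$. The Lie algebra of its unipotent radical is $\mathfrak u=[Q\ov U]_0$. The points at which the generated subspace equals $Q$ form the variety
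\[
X'=X^+_c\times X_e^\circ\times\mathcal A,\qquad\mathcal A=\big[(\kappa^{-1}F_1+\ov\tau Q)\ov U\big]_0 .
\]
The map $GL_d\times_{\mathcal P}X'\to X_d$ is injective, with image $\Sigma_c$. It is an immersion because $(\alpha,B)$ surjects onto $Q$. It is proper over the open set $\bigcup_{|c'|\ge|c|}\Sigma_{c'}$. Hence $\Sigma_c$ is a smooth closed subvariety of that open set. Its normal bundle $\cN$ restricts to $[K_+U]_0$ on $X_c^+\times X_e^\circ$.

\emph{Step 2: the contribution of a stratum.} By the long exact sequences of local cohomology, $\mathcal I(g)$ is the sum over $c$ of the invariant Euler characteristics of $g\otimes\cO$ with support in $\Sigma_c$. The local cohomology sheaf of $\cO$ along $\Sigma_c$ lies in degree $\rk\cN$. It has an exhaustive filtration with quotients $\det\cN\otimes\Sym^k\cN$, $k\geq0$.

Invariant cohomology on $\Sigma_c$ equals derived $\mathcal P$-invariant cohomology on $X'$. The latter is computed by the Chevalley-Eilenberg complex of $\mathfrak u$, followed by taking $GL_c\times GL_e$-invariants. Now push forward along $\mathcal A$. The contribution of $\Sigma_c$ becomes the $GL_c\times GL_e$-invariant Euler characteristic, on $X^+_c\times X^\circ_e$, of
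\begin{equation}\label{eq:stratum}
g(Q+U)\cdot(-1)^{\rk\cN}\det\cN\cdot\Sym\cN\cdot\Sym\ov{\mathcal A}\cdot\Lambda_{-1}\ov{\mathfrak u}.
\end{equation}
The scalars of $GL_e$ act trivially on $X_c^+\times X_e^\circ$, and with weight one on $\cN$, $\ov{\mathcal A}$ and $\ov{\mathfrak u}$. So only finitely many terms of the filtrations contribute. Since $\cN+\mathcal A-\mathfrak u=[K_+U+K_-\ov U]_0$, the factor following $g$ in \eqref{eq:stratum} is the expansion at $z=0$ of the first factor of $\Psi_y$.

\emph{Step 3: the obstruction factor.} Apply Step 2 to each coefficient of $h\theta$ as a series in $y^{-1}$. By \eqref{eq:cross},
\[
\theta(Q+U)=\theta(Q)\,\theta^\circ(U)\,\Lambda_{-y}[\kappa K_+U]_0\,\Lambda_{-y}[\kappa K_-\ov U]_0 ,
\]
with every factor expanded at $y=\infty$. The last factor depends on $y$ and $z$ only through the ratios $y/z_{a,i}$, so its expansion at $y=\infty$ is its expansion at $z=0$. The factor before it is a polynomial on $M_c^+$, since $K_+$ is a vector bundle there, so its expansions all agree. Therefore $\mathcal I(h\theta)$ equals the left hand side.

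\emph{Step 4: the other chamber.} Stratify $X_d$ by the dimension vector $e$ of the largest $B$-invariant subspace $U\subset\ker\beta$. The quotient $Q$ lies in $X_c^-$. Steps 1 and 2 now hold with
\[
\cN=[K_-\ov U]_0,\qquad\mathcal A=\big[(\ov{F_0}+\ov\tau\ov Q)U\big]_0,\qquad\mathfrak u=[\ov QU]_0,
\]
and they give the expansion at $z=\infty$. In Step 3, the expansion of $\Lambda_{-y}[\kappa K_+U]_0$ at $y=\infty$ is its expansion at $z=\infty$, and $\Lambda_{-y}[\kappa K_-\ov U]_0$ is a polynomial on $M_c^-$. Therefore $\mathcal I(h\theta)$ equals the right hand side.
\end{proof}

\subsection{Specialization of the parameter}
The value $y=1$ lies outside the domain of \eqref{eq:integral}, so we must rule out a pole there.

\begin{lemma}\label{lem:regular}
For $h\in\cR_d$, the series $\langle h\rangle^y_d$ is the expansion of an element of $\F[y^{\pm1},\,((y\kappa)^k-1)^{-1}:k\geq1]$.
\end{lemma}

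\begin{proof}
The case $d=0$ is clear. Let $d\neq0$; we may assume that $h$ has total degree zero. Take $F_1=0$, and let $F_0$ have one line of each color, all with trivial torus weight. Then $M_c^-$ is empty for $c\ne0$. Put $h'=h\prod_{a,i}(-z_{a,i})^{-1}$. For $c=0$ we have
\[
h'\,\Psi_y=h\prod_{a,i}\frac{1-y\kappa z_{a,i}}{1-z_{a,i}} .
\]
The part of degree zero of this expression is $h$ in the expansion at $0$, and $(y\kappa)^{|d|}h$ in the expansion at $\infty$. Proposition \ref{prop:wall} for $h'$ therefore reads
\begin{equation}\label{eq:recursion}
\big((y\kappa)^{|d|}-1\big)\langle h\rangle^y_d=\sum_{c+e=d,\ c\ne0}\chi\Big(M_c^+,\ \theta(Q)\big\langle h'(Q+U)\Psi^0_y\big\rangle^y_e\Big).
\end{equation}
The right hand side is a finite $\F[y^{\pm1}]$-linear combination of values of $\langle\,\cdot\,\rangle_e^y$ with $|e|<|d|$. The lemma follows by induction.
\end{proof}

We write $\langle h\rangle_e\in\F$ for the value at $y=1$. By \eqref{eq:recursion} and Remark \ref{rem:F}, these values are determined recursively by the vertex without legs of rank $|G|$.

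Put $N=F_0-F_1-PQ$. Then $K_+-\kappa^{-1}\ov{K_-}=\ov N$. Hence at $y=1$ the interaction factor depends only on $N$ and $U$:
\begin{equation}\label{eq:Psi}
\Psi:=\Psi_1=\sy\big([\ov NU-\kappa^{-1}N\ov U]_0\big)=\prod_{a,i}\psi_a(z_{a,i}),\qquad
\psi_a(z)=\frac{\Lambda_{-\kappa z}\ov{N_{a+\sigma}}}{\Lambda_{-1/z}N_a}.
\end{equation}

\begin{corollary}\label{cor:wall}
For all legs and all $h\in\cR_d$ we have, with $N=N_I-PQ$,
\[
\sum_{c+e=d}J^+_c\big(\langle h(Q+U)\Psi^0\rangle_e\big)=\sum_{c+e=d}J^-_c\big(\langle h(Q+U)\Psi^\infty\rangle_e\big).
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:wall} to the framing $(uF_0,F_1)$. Set $y=1$ by Lemma \ref{lem:regular}, and then set $u=1$ by Proposition \ref{prop:model}.
\end{proof}

\section{Equivariant orbifold DT/PT correspondence}

We now deduce Theorems \ref{thm:A} and \ref{thm:B} from Corollary \ref{cor:wall}, and then apply them to toric 3-orbifolds.

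\subsection{A proof of the descendent vertex correspondence}
Let $m=\dim N$. In the variables of $\D$, the two expansions of $\psi_a$ are
\begin{align*}
\psi^0_a(z)&=(-z)^{m_a}D_a^{-1}\exp\sum_{k\ge1}\frac{z^k}k\big(p_{a,-k}-\kappa^kp_{a+\sigma,-k}\big),\\
\psi^\infty_a(z)&=(-\kappa z)^{m_{a+\sigma}}D_{a+\sigma}^{-1}\exp\sum_{k\geq1}\frac{z^{-k}}k\big(p_{a,k}-\kappa^{-k}p_{a+\sigma,k}\big).
\end{align*}
Adams operations are additive and determinants are multiplicative. So for each $m$, the expression $f(N-PU,Q+U)$ is a symmetric Laurent polynomial in $z$ with coefficients in $\F[p_{a,k},D_a^{\pm1},L_a^{\pm1}]$. We may therefore define two $\F[[q]]$-linear operators on $\D[[q]]$ by
\begin{equation}\label{eq:S}
\sS_\bullet f=\sum_{e\in\mathbb N^\Gamma}q^e\Big\langle f(N-PU,Q+U)\prod_{a,i}\psi^\bullet_a(z_{a,i})\Big\rangle_e,\qquad\bullet\in\{0,\infty\}.
\end{equation}
They depend only on $G$. Both equal the identity at $q=0$, so both are invertible.

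\begin{theorem}\label{thm:main}
Let $G\subset(\C^*)^3$ be finite and put $\sS=\sS_\infty\sS_0^{-1}$. For all $\lambda,\mu,\nu$ and all $f\in\D[[q]]$,
\[
\sV^G_{\lmn}(f)=\sW^G_{\lmn}(\sS f).
\]
Moreover $(\sS f)(F,0)=\sV^G_F(f)$ for every colored $F=u_1+\dots+u_m$.
\end{theorem}

\begin{proof}
For $f\in\D$, apply Corollary \ref{cor:wall} to $h(Q)=f(N_I-PQ,Q)$, multiply by $q^d$ and sum over $d$. By \eqref{eq:Psi} and \eqref{eq:S}, the result is
\[
\sV^G_{\lmn}(\sS_0f)=\sW^G_{\lmn}(\sS_\infty f).
\]
This extends to $\D[[q]]$, and replacing $f$ by $\sS_0^{-1}f$ gives the first assertion. For the second, apply the same argument to the framing $(F,0)$. By Remark \ref{rem:F} the left hand side becomes $\sV^G_F$, and only $Q=0$ contributes to the right hand side.
\end{proof}

\begin{remark}\label{rem:nonCY}
If $G\not\subset SL(3,\C)$, no twist by determinants removes the descendents from $\sS$. Indeed, let $f$ be a monomial in the $D_b$ and $L_b$ for each $m$. The coefficient of $q_a$ in $\sS f$ is then a unit times the coefficient of some $z^k$ in $\psi_a^\infty-\psi^0_a$. Our complexes have rank $\sum_bm_b=1$, so $m$ is not invariant under translation by $\sigma\ne0$. Choose $a$ with $m_{a+\sigma}>m_a$. Then $k<m_{a+\sigma}$ or $k>m_a$, and accordingly the coefficient involves some $p_{a,j}$ with $j>0$ or with $j<0$.
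\end{remark}

\subsection{The closed formula for subgroups of $SL(3,\C)$}
Assume that $\sigma=0$, and put $\xi=-\kappa^{1/2}$. For a class $E=E'-\kappa^{-1}\ov{E'}$, define
\[
\det(E)^{-1/2}=\kappa^{-\rk E'/2}\det(E')^{-1}.
\]
Another choice of $E'$ changes this by a $2$-torsion line bundle. Such a bundle is trivial in the representation ring of $GL_d\times T$, and in the rational $K$-theory of a $T$-fixed locus. In terms of the Chern roots $l$ of $E'$,
\begin{equation}\label{eq:hat}
\widehat\sy(E):=\sy(E)\det(E)^{-1/2}=\prod_l\xi^{-1}\,\frac{1-\xi^2l}{1-l}.
\end{equation}
The class $\sv(N_I,Q)$ has this form, with $E'=[\sT(Q)]_0$. Following \cite{NO}, the symmetrized vertices are
\[
\hV^G_{\lmn}=\sum_dq^dJ^+_d\big(\det\sv(N_I,Q)^{-1/2}\big),\qquad
\hW^G_{\lmn}=\sum_dq^dJ^-_d\big(\det\sv(N_I,Q)^{-1/2}\big).
\]
Their coefficients lie in $\mathbb Q(t_1,t_2,\xi)$.

\begin{theorem}\label{thm:SL}
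Let $G\subset SL(3,\C)$. The rule \eqref{eq:rule} has a unique solution with $Z^{(0)}=1$ and $Z^{(\delta_a)}=Z_a$, and \eqref{eq:closed} holds for all $\lambda,\mu,\nu$.
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:wall} to $h=\det\sv(N_I,Q)^{-1/2}$. With $N=N_I-PQ$ we have
\[
\sv(N_I,Q+U)=\sv(N_I,Q)+\sv(0,U)+E,\qquad E=[\ov NU]_0-\kappa^{-1}[N\ov U]_0,
\]
and $\Psi=\sy(E)$. Each factor of \eqref{eq:hat} tends to $\xi^{-1}$ as $l\to0$ and to $\xi$ as $l\to\infty$. Since $\dim N=r-Pc$, the expansion of $\widehat\sy(E)$ at $z=0$ is $\xi^{-(r-Pc)\cdot e}$ plus terms of positive degree. Its expansion at $z=\infty$ is $\xi^{(r-Pc)\cdot e}$ plus terms of negative degree. The factor $\det\sv(0,U)^{-1/2}$ has total degree zero, so only the leading terms contribute. Put $A_e=\langle\det\sv(0,U)^{-1/2}\rangle_e$. Omitting $G$ and the legs from the notation, we obtain
\begin{equation}\label{eq:VA}
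\sum_{c,e}\xi^{-(r-Pc)\cdot e}\,\hV_cA_e\,q^{c+e}=\sum_{c,e}\xi^{(r-Pc)\cdot e}\,\hW_cA_e\,q^{c+e}.
\end{equation}

We eliminate the $A_e$ in a quantum torus, as in \cite{KS}. Since $\ov P=-P$ on $G$, the form $Pd\cdot e$ is antisymmetric. Define an associative product on symbols $q^d\gamma^m$ by
\[
(q^d\gamma^m)*(q^e\gamma^{m'})=\xi^{\,m'\cdot d-m\cdot e+Pd\cdot e}\,q^{d+e}\gamma^{m+m'},
\]
and complete in $q$. The element $A=\sum_eA_eq^e$ is invertible. Let $\Theta(x)=A*x*A^{-1}$. Then \eqref{eq:VA} says that
\begin{equation}\label{eq:Theta}
\hV\gamma^r=\Theta(\hW\gamma^r).
\end{equation}

Define $Z^{(m)}$ by $\Theta(\gamma^m)=Z^{(m)}\gamma^m$. Since $\Theta$ is an automorphism, these series satisfy \eqref{eq:rule}. For empty legs $r=\delta_0$ and $\hW=1$, so \eqref{eq:Theta} gives $Z^{(\delta_0)}=Z_0$. Translating all colors by $a$ preserves both the product and $A$. Hence $Z^{(\delta_a)}=Z_a$. The solution is unique because $Z^{(m)}\gamma^m$ must be the $*$-product of the powers $(Z_a\gamma^{\delta_a})^{m_a}$.

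Finally, fix $d$ and put $m=r-Pd$ and $\zeta=q^d\gamma^{Pd}$. The element $\zeta$ commutes with every $q^e$, so $\Theta(\zeta)=\zeta$. Also $\zeta*(q^e\gamma^m)=\xi^{m\cdot d}q^{d+e}\gamma^r$ for all $e$. Therefore
\[
\Theta(q^d\gamma^r)=\xi^{-m\cdot d}\,\zeta*\Theta(\gamma^m)=q^dZ^{(m)}\gamma^r .
\]
Substituting this in \eqref{eq:Theta} gives \eqref{eq:closed}.
\end{proof}

For $G=1$, the rule \eqref{eq:rule} has the shape of the higher rank factorization of \cite{FMR}.

Let $\eta_1,\eta_2,\eta_3$ be the characters $\sum t^w$ of the three cross-sections, and let $G_i\subset G$ be the subgroup fixing the $i$-th axis pointwise. We call the $i$-th leg \emph{multi-regular} if $\eta_i|_{G_i}$ is a multiple of the regular representation.

\begin{corollary}\label{cor:HL}
Suppose that every element of $G\subset SL(3,\C)$ has an eigenvalue $1$. Then $\hV^G_{\lmn}=Z^{(r)}\hW^G_{\lmn}$, where
\begin{equation}\label{eq:r}
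r=\Big(1-\sum_{i=1}^3\eta_i\prod_{j\ne i}(1-t_j)\Big)\Big|_G .
\end{equation}
Moreover $Z^{(r)}=\hV^G_{\eee}$ if and only if all three legs are multi-regular.
\end{corollary}

\begin{proof}
The hypothesis says that $P|_G=0$, so \eqref{eq:closed} factorizes. The character of $R/I$ differs from $\sum_i\eta_i/(1-t_i)$ by a Laurent polynomial, which gives \eqref{eq:r}.

The coefficient of $q_a$ in $Z^{(m)}$ is $A_{\delta_a}(\xi^{m_a}-\xi^{-m_a})$, and $A_{\delta_a}\ne0$ by \eqref{eq:integral}. Hence $Z^{(r)}=Z^{(\delta_0)}$ if and only if $r=\delta_0$. Each $g\ne1$ lies in exactly one $G_i$. By \eqref{eq:r}, the character $r$ takes the value $1$ at $g$ if and only if $\eta_i(g)=0$. So $r=\delta_0$ if and only if each $\eta_i$ vanishes on $G_i\setminus\{1\}$, which is multi-regularity.
\end{proof}

In this case \eqref{eq:rule} reads $Z^{(m+m')}(q)=Z^{(m)}(\xi^{m'}q)\,Z^{(m')}(\xi^{-m}q)$, where $(\xi^mq)_a=\xi^{m_a}q_a$. So $Z^{(r)}$ is a finite product of rescaled series $Z_a^{\pm1}$. For $G=\Z_n$ these are explicit plethystic exponentials by \cite[Theorem 5.1]{Thi}.

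\subsection{Toric 3-orbifolds}
Let $\mathcal X$ be a quasi-projective toric 3-orbifold covered by invariant charts $[\C^3/G_v]$. Its DT and PT invariants are defined by virtual localization, with virtual tangent class $\chi(\cO,\cO)-\chi(\mathbb I,\mathbb I)$. For each $v$ choose a descendent $f_v$ which does not involve the $L_a$. This is a characteristic class of the universal complex restricted to the fixed point $v$. The operator $\sS_v$ attached to $G_v$ preserves such descendents.

For a proper invariant Cohen-Macaulay curve $\mathcal C\subset\mathcal X$, let $DT_{\mathcal C}$ and $PT_{\mathcal C}$ be the contributions of the fixed loci with underlying curve $\mathcal C$. The partition functions are the sums of these over $\mathcal C$. A hat denotes the twist by a square root of the virtual canonical bundle, taken on the fixed loci.

\begin{corollary}\label{cor:global}
For every $\mathcal X$ and $\mathcal C$,
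\[
DT_{\mathcal C}\Big(\prod_vf_v\Big)=PT_{\mathcal C}\Big(\prod_v\sS_vf_v\Big).
\]
If every $G_v$ is as in Corollary \ref{cor:HL} and all legs of $\mathcal C$ are multi-regular, then $\widehat{DT}_{\mathcal C}=\widehat{DT}_{\emptyset}\,\widehat{PT}_{\mathcal C}$.
\end{corollary}

\begin{proof}
Away from the fixed points, an invariant family of ideals or stable pairs is locally constant. Indeed, it is given there by graded quotients of the rings $R[x_k^{-1}]$, whose weight spaces have dimension at most one. Hence, as in \cite[Sections 2 and 3.1]{PT}, the fixed loci with underlying curve $\mathcal C$ are the products $\prod_v\cQ^\pm_{d_v}$.

On such a locus $[\mathbb I]=[I_{\mathcal C}]-\sum_v[Q_v]$, and the $Q_v$ have disjoint supports. The virtual tangent class is therefore that of $I_{\mathcal C}$ plus the sum of the local classes $\sv$. So $DT_{\mathcal C}$ and $PT_{\mathcal C}$ are the products of their vertices times one common factor, and the same is true with hats. Now apply Theorem \ref{thm:main} or Corollary \ref{cor:HL} at each $v$.
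\end{proof}

\section{The Calabi-Yau limit}

It remains to check that Theorem \ref{thm:SL} specializes to the box counting identities of \cite{Lin1,Lin2}. Throughout this section $G\subset T_0:=\ker\kappa$. The series of \cite{BCY,Lin1} are
\[
V^G_{\lmn}=q^{d_0}\sum_d\#\cQ^+_d\;q^d,\qquad W^G_{\lmn}=q^{d_0}\sum_d\chi_{\mathrm{top}}(\cQ_d^-)\,q^d,
\]
where $d_0\in\Z^\Gamma$ is the renormalized volume of the minimal 3D partition. Put $\omega=x_1x_2x_3$. We regard the weights $\ell$ of $T_0$ as the vertices of a triangular lattice, with edges from $\ell$ to $t_i\ell$.

\subsection{Two auxiliary lemmas}
The first lemma is the local form of \cite[Conjecture 2]{PT}. We include a proof, since \cite{JWY} provides only its numerical consequence. The curves that appear in the proof are the double-dimer configurations of \cite{JWY}.

\begin{lemma}\label{lem:smooth}
The scheme of $T_0$-graded submodules $Q\subset\bH$ with $\dim Q=d$ is smooth and projective.
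\end{lemma}

\begin{proof}
It is projective because $\bH$ is Artinian by \eqref{eq:H}. Fix the $T_0$-character of $Q$, and let $Y$ be the corresponding open and closed part, which we assume nonempty. Let $\mathcal K=R[\omega^{-1}]^3/R[\omega^{-1}](1,1,1)$, with standard generators $\varepsilon_i$, and put
\[
\cL^-=\sum_iI[x_i^{-1}]\varepsilon_i\ \subset\ \cL^+=\sum_iR[x_i^{-1}]\varepsilon_i .
\]
Then $\bH=\cL^+/\cL^-$. Each weight space $\mathcal K_\ell$ is free of rank two over $\C[\omega^{\pm1}]$, and $\cL^\pm_\ell$ are $\C[\omega]$-lattices in it.

We claim that $Y$ parametrizes the graded submodules $\cL\subset\mathcal K$ such that each $\cL_\ell$ is a lattice of prescribed index, equal to $\cL^-_\ell$ for almost all $\ell$. We must check that $\cL^-\subset\cL\subset\cL^+$ holds automatically, also in families. The first inclusion holds because $I[x_i^{-1}]\varepsilon_i$ is divisible by $x_i$. For the second, a check in each $T$-weight shows that $\cL^+$ consists of the classes $(v_1,v_2,v_3)$ with $v_i-v_j\in R[x_i^{-1},x_j^{-1}]$ for all $i\ne j$. The condition for the pair $(i,j)$ is unchanged on multiplying $v$ by $x_i$. If $v\in\cL_\ell$, then $x_i^kv\in\cL^-$ for large $k$, so $v\in\cL^+$.

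Along each edge we have $\omega\cL_{t_i\ell}\subset x_i\cL_\ell\subset\cL_{t_i\ell}$. The length of $\cL_{t_i\ell}/x_i\cL_\ell$ is $0$, $1$ or $2$, and depends only on the indices. These lengths add up to $2$ around each triangle.

Identify the $\mathcal K_\ell$ with one another by monomials, and consider lattices up to powers of $\omega$. A lattice is determined by its class and its index. Along an edge of length $0$ or $2$, the condition $x_i\cL_\ell\subset\cL_{t_i\ell}$ says that the two classes are equal. Along an edge of length $1$, it says that they are adjacent, meaning that one is given by a line in the reduction of the other modulo $\omega$. Adjacency is symmetric. Both descriptions are valid in families, since the quotients $\cL_{t_i\ell}/x_i\cL_\ell$ are locally free over the base.

Each triangle has zero or two edges of length $1$. The dual edges therefore form disjoint loops and doubly infinite paths, which cut the plane into regions. A point of $Y$ assigns one class to each region, with adjacent classes across each curve. The class of an unbounded region is prescribed by $\cL^-$.

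A bounded region has a unique outer boundary loop. The automorphisms of a lattice just outside this loop act transitively on the adjacent classes. Applying them to all lattices enclosed by the loop gives other points of $Y$. So the class of a bounded region is not constant on $Y$, and its vertices must be weights of $Q$. In particular there are finitely many bounded regions. Choosing their classes from the outside inwards exhibits $Y$ as an iterated $\mathbb P^1$-bundle.
\end{proof}

The second lemma is a variant of the vanishing of fixed tangent weights in \cite{MNOP}.

\begin{lemma}\label{lem:vanish}
We have $\Hom_R(I,\bH)^{T_0}=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, the graded dual of $\bH$ is $\kappa\Ext^1(I,R)$. Since $I$ has projective dimension at most one, the graded dual of $\Hom(I,\bH)$ is $\kappa\,I\otimes\Ext^1(I,R)=\kappa\Ext^1(I,I)$. The ideal $I$ annihilates $\Ext^1(I,R)=\Ext^2(R/I,R)$, so the map $\Ext^1(I,I)\to\Ext^1(I,R)$ is zero. Hence $\Ext^1(I,I)$ is a quotient of $\Hom(I,R/I)$.

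It remains to show that every $\varphi:I\to R/I$ of weight $\kappa^{-k}$ vanishes. This is clear for $k\le0$. For $k>0$, let $b_\ell$ be the lowest monomial of $I$ of weight $\ell$, and write $\varphi(b_\ell)=c_\ell\,\omega^{-k}b_\ell$ in $R[\omega^{-1}]/I$. On two edges of each triangle we have $x_ib_\ell=b_{t_i\ell}$, and hence $c_\ell=c_{t_i\ell}$. So $c_\ell$ is independent of $\ell$. It vanishes when $b_\ell$ is a large power of $x_1x_2$, because then $\omega^{-k}b_\ell\notin R$.
\end{proof}

\subsection{The box counting correspondence}

\begin{proposition}\label{prop:limit}
The coefficients of $\hV^G_{\lmn}$ and $\hW^G_{\lmn}$ are regular along $\xi=1$. There the two series become $q^{-d_0}V^G_{\lmn}$ and $q^{-d_0}W^G_{\lmn}$.
\end{proposition}

\begin{proof}
By \eqref{eq:hat}, if a class $\mathsf n$ has no $T_0$-fixed part, then $\widehat\sy(\mathsf n-\kappa^{-1}\ov{\mathsf n})$ is regular along $\xi=1$ with value $1$. Let $\mathsf n$ be the $T_0$-moving part of $[\sT(Q)]_0$.

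On the DT side it suffices to show that $\sv(N_I,Q)$ has no $T_0$-fixed part. Add the boxes one at a time. Suppose that the new box $x^w$ is a minimal generator of the current ideal $I'$, and put $N'=P\cdot\mathrm{ch}(I')$. Then $\sv$ changes by $[\ov{N'}t^w-\kappa^{-1}N't^{-w}-\ov P]_0$. The coefficient of $\kappa^kt^w$ in $N'$ is $1$ for $k=0$ and $0$ otherwise. So the $T_0$-fixed part of the change is $1-\kappa^{-1}-(1-\kappa^{-1})=0$.

On the PT side, let $Y$ be the whole scheme of Lemma \ref{lem:smooth}. By Lemma \ref{lem:res}$(ii)$, it is the subscheme $\{\alpha=0,\ d\Phi=0\}$ of $(M_d^-)^{T_0}$. Along $Y$, the Hessian of $\Phi$ is a symmetric map $T_{M_d^-}\to\kappa^{-1}\Omega_{M_d^-}$. A $T_0$-fixed vector $(\dot B,\dot\alpha,\dot\beta)$ in its kernel satisfies $\sum_i\phi_{ij}(B)\dot\alpha_i=0$. Thus $\dot\alpha$ lies in $\Hom(I,Q)^{T_0}$, which is zero by Lemma \ref{lem:vanish}. So the $T_0$-fixed part of the Hessian has kernel $T_Y$ at every point, and by symmetry its cokernel is $\kappa^{-1}\Omega_Y$. Therefore
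\[
\sv|_Y=T_Y-\kappa^{-1}\Omega_Y+\mathsf n-\kappa^{-1}\ov{\mathsf n}.
\]
Since $Y^T=\cQ_d^-$, localization on $Y$ gives
\[
\big(\hW^G_{\lmn}\big)_d=\chi\Big(Y,\ \xi^{\rk T_Y}\Lambda_{-1/\kappa}(\Omega_Y)\;\widehat\sy(\mathsf n-\kappa^{-1}\ov{\mathsf n})\Big).
\]
At $\xi=1$ this is $\chi(Y,\Lambda_{-1}\Omega_Y)=\chi_{\mathrm{top}}(Y)=\chi_{\mathrm{top}}(\cQ^-_d)$.
\end{proof}

\begin{corollary}\label{cor:CY}
Let $V_{[a]}$ be obtained from $V^G_{\eee}$ by the substitution $q_b\mapsto q_{a+b}$. Then
\[
V^G_{\lmn}=\sum_d\chi_{\mathrm{top}}(\cQ_d^-)\,q^{d_0+d}\prod_{a\in\Gamma}V_{[a]}^{\,(r-Pd)_a}.
\]
In particular, let $\Z_n$ act with weights $(1,-1,0)$, and let $|\nu|_k$ be the number of boxes of $\nu$ of color $k$. Then for all $\lambda,\mu,\nu$,
\begin{equation}\label{eq:Zn}
V^{\Z_n}_{\lmn}=V^{\Z_n}_{\eee}\;W^{\Z_n}_{\lmn}\prod_{k\in\Z_n}V_{[k]}^{\,|\nu|_{k-1}-2|\nu|_k+|\nu|_{k+1}}.
\end{equation}
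\end{corollary}

\begin{proof}
By Proposition \ref{prop:limit} and \eqref{eq:rule}, the series $Z^{(m)}$ becomes $\prod_aV_{[a]}^{m_a}$ at $\xi=1$. Now specialize \eqref{eq:closed} and use \eqref{eq:r}.
\end{proof}

For multi-regular $\nu$, formula \eqref{eq:Zn} is \eqref{eq:Lin}. For $G=\Z_2\times\Z_2$, the corollary together with \eqref{eq:r} gives \cite[Conjectures 1.10 and 1.11]{Lin2}.

\begin{remark}
It is stated in \cite[Remark 6.4]{Lin1} that \eqref{eq:Zn} fails in general when $\nu$ is not multi-regular. That remark rests on the second condensation recurrence of \cite{Lin1}, which omits a shift of colors. For $\lambda=\nu=(1)$ and $\mu=\emptyset$, the recurrence reads
\[
q_0V_{\lambda\emptyset\nu}V_{[0]}=q_0V_{\emptyset\emptyset\nu}V_{\lambda\emptyset\emptyset}+V_{[0]}^2 .
\]
The linear terms are $q_{-1}+q_0+q_1$ on the left and $3q_0$ on the right. They differ for $n\geq2$, and they agree once $V_{[0]}^2$ is replaced by $V_{[1]}V_{[-1]}$. The proofs in this paper do not use these recurrences.
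\end{remark}

\end{document}
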